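\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MG}{\mathcal{M}_\Gamma}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Range of Mixed Estimates for Generic Degenerate\\ Simplex Multipliers of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1,\dots,a_{n-1}$ be H\"ormander--Mikhlin symbols singular along $\{\xi+\eta=0\}\subset\R^d\times\R^d$, and let
\[
B[a_1,\dots,a_{n-1}](\vec f\,)(x)=\int_{\R^{nd}}\prod_{j=1}^{n-1}a_j(\xi_j,\xi_{j+1})\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi i x\cdot\xi_j}\,d\vec\xi .
\]
Measure each input either by $\|f_j\|_{p_j}$ or, if $p_j>2$, by the Lorentz norm $\|\hat f_j\|_{L^{p_j',p_j}}$, which is dominated by $\|\hat f_j\|_{p_j'}$. We prove that the corresponding estimate into $L^p$, $1/p=\sum 1/p_j$, holds for all such symbols if and only if, for every $j$, one of $f_j,f_{j+1}$ is measured on the Fourier side,
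\[
\frac1{p_j}+\frac1{p_{j+1}}<1,
\]
and both are measured on the Fourier side when $p_j=p_{j+1}=\infty$. The same criterion holds for products of symbols indexed by any finite graph. This extends and sharpens a theorem of Kesler for $n=3$, $d=1$.
\end{abstract}

\section{Introduction}

The perturbative expansion of an AKNS system leads to the iterated integrals
\[
C^{\vec\epsilon}(\vec f\,)(x)=\int_{\xi_1<\dots<\xi_n}\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)e^{2\pi i x\,\vec\epsilon\cdot\vec\xi}\,d\vec\xi
\]
and to their maximal truncations. Muscalu, Tao, and Thiele proved $L^p$ estimates for non-degenerate $\vec\epsilon$ in \cite{MTT14}, and showed in \cite{MTT03} that such estimates fail for alternating signs. Kesler \cite{K15} recovered boundedness for $\vec\epsilon\in\{\pm1\}^n$ by measuring some of the inputs through their Fourier transforms, as in the work of Christ and Kiselev \cite{CK}. Related bounds are due to Benea and Muscalu \cite{BM}.

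For alternating signs, reflecting every second variable turns the symbol of $C^{\vec\epsilon}$ into a product of factors $1_{\{\pm(\xi_j+\xi_{j+1})>0\}}$. We study the operators in which these factors are replaced by arbitrary symbols with the same singular set. Fix $n\ge2$ and $d\geq1$.

\begin{definition}
Let $\Gamma=\{(\xi,\eta)\in\R^d\times\R^d:\xi+\eta=0\}$ and $L=(n+1)d+3$. The class $\MG$ consists of the functions $a\in C^L(\R^{2d}\setminus\Gamma)$ with
\[
\|a\|:=\max_{|\gamma|\le L}\ \sup\ |\xi+\eta|^{|\gamma|}|\partial^\gamma a(\xi,\eta)|<\infty .
\]
\end{definition}

\begin{definition}
Let $E$ be the edge set of a simple graph on $\{1,\dots,n\}$ without isolated vertices. Given $a_e\in\MG$ for $e\in E$ and Schwartz functions $f_1,\dots,f_n$, put
\[
B_E[\vec a\,](\vec f\,)(x)=\int_{\R^{nd}}\prod_{e=\{u<v\}\in E}a_e(\xi_u,\xi_v)\prod_{v=1}^n\hat f_v(\xi_v)e^{2\pi i x\cdot\xi_v}\,d\vec\xi .
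\]
For the path with edges $\{j,j+1\}$ this is the generic degenerate simplex multiplier $B[a_1,\dots,a_{n-1}]$.
\end{definition}

\begin{definition}
For $2<p<\infty$ let $\|f\|_{W_p}=\|\hat f\|_{p'}$ and $\|f\|_{\Wt_p}=\|\hat f\|_{L^{p',p}}$. Let $\|f\|_{W_\infty}=\|f\|_{\Wt_\infty}=\|\hat f\|_1$. A \emph{labeling} declares each vertex $v$ to be either a \emph{Lebesgue vertex}, with an exponent $1\le p_v\le\infty$, or a \emph{Wiener vertex}, with an exponent $2<p_v\le\infty$. With $1/p=\sum_v1/p_v$, the \emph{$\Wt$-estimate} for the labeling is
\begin{equation}\label{mixed}
\|B_E[\vec a\,](\vec f\,)\|_p\le C\prod_{v\text{ Lebesgue}}\|f_v\|_{p_v}\prod_{v\text{ Wiener}}\|f_v\|_{\Wt_{p_v}}
\end{equation}
for all Schwartz inputs. The \emph{$W$-estimate} is the same inequality with $W_{p_v}$ in place of $\Wt_{p_v}$.
\end{definition}

\emph{Remark:} For $2<p<\infty$ one has $W_p\subsetneq\Wt_p\subset L^p$, the last inclusion being Paley's inequality. Thus the $\Wt$-estimate is the stronger of the two. Nothing is lost by requiring $p_v>2$ at Wiener vertices; see the end of \S2.

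\medskip
The closest earlier result is the following. Its first part is the main theorem of \cite{K16}.

\begin{theorem}[Kesler \cite{K16}]\label{old}
Let $d=1$ and $a_1,a_2\in\MG$, with sufficiently many derivatives. Then $B[a_1,a_2]$ maps $L^{p_1}\times W_{p_2}\times L^{p_3}$ into $L^p$ if
\[
1<p_1,p_3<\infty,\qquad 2<p_2<\infty,\qquad \frac1{p_1}+\frac1{p_2}<1,\qquad \frac1{p_2}+\frac1{p_3}<1 .
\]
It maps $W_{p_1}\times L^{p_2}\times W_{p_3}$ into $L^p$ if $p_1,p_3>2$ and $1<p<\infty$.
\end{theorem}

We know of no earlier result for generic symbols with $n\ge4$ or $d\ge2$. The recent $L^p$ bounds of Vandanjon \cite{V} concern milder degeneracies. For the class $\MG$, pure $L^p$ bounds already fail when $n=2$, see \cite[Proposition 1]{K16}.

It turns out that the validity of \eqref{mixed} can be decided one edge at a time.

\begin{definition}
A labeling is \emph{admissible} if every edge $\{u,v\}\in E$ satisfies:
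\begin{itemize}
\item[(A1)] at least one of $u,v$ is a Wiener vertex;
\item[(A2)] $\frac1{p_u}+\frac1{p_v}<1$;
\item[(A3)] if $p_u=p_v=\infty$, then both $u$ and $v$ are Wiener vertices.
\end{itemize}
\end{definition}

Our results are the next three theorems.

\begin{theorem}\label{main}
For every $n$, $d$ and $E$, the $\Wt$-estimate holds for all choices of $a_e\in\MG$ if and only if the labeling is admissible. In that case $C\lesssim\prod_e\|a_e\|$.
\end{theorem}

\begin{theorem}\label{Wthm}
The following hold for the spaces $W_p$.
\begin{itemize}
\item[(i)] The $W$-estimate holds for every admissible labeling, with $C\lesssim\prod_e\|a_e\|$.
\item[(ii)] If the $W$-estimate holds for all symbols, then every edge $\{u,v\}$ satisfies (A1), (A3) and $\frac1{p_u}+\frac1{p_v}\le1$. The last inequality is strict if $\sum(1-\frac2{p_w})<1$, the sum being over the Wiener vertices $w\neq u,v$ with $p_w<\infty$. In particular, for $n\le3$ the $W$-estimate holds for all symbols if and only if the labeling is admissible.
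\item[(iii)] That equivalence is false for $n=4$: every $B[a_1,a_2,a_3]$ maps $L^1\times W_\infty\times W_6\times W_6$ into $L^{3/4}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{maxthm}
Let $d=1$ and let the labeling be admissible. Then \eqref{mixed} also holds for
\[
B_E^*[\vec a\,](\vec f\,)=\sup_{I_1,\dots,I_n}\big|B_E[\vec a\,]\big(1_{I_1}(D)f_1,\dots,1_{I_n}(D)f_n\big)\big|,
\]
where the $I_v$ range over all intervals, except that $I_v=\R$ at Lebesgue vertices with $p_v=\infty$.
\end{theorem}

These statements improve Theorem \ref{old} even for $n=3$, $d=1$. The $LWL$ estimate now includes $p_2=\infty$ when $p_1,p_3$ are finite. It includes $p_1=\infty$ and $p_3=\infty$ when $p_2$ is finite; these endpoints appear in the abstract of \cite{K16} but are excluded from the theorem proved there. The $WLW$ estimate extends below $L^1$, to targets $L^p$ with any $p>2/3$. Both ranges are exact, and both estimates hold on the larger spaces $\Wt_p$, whose second Lorentz index cannot be raised.

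One question remains open. For the smaller spaces $W_p$ and $n\ge4$, we do not classify all labelings on the boundary $1/p_u+1/p_v=1$. By Theorem \ref{Wthm}(iii), the answer there cannot be read off edge by edge.

The proof in \cite{K16} uses time-frequency model sums and a local Taylor expansion inspired by Jung \cite{J}. We use no model sums. Instead we expand a single symbol $a(\xi,\eta)$ into tensor products adapted to the measure $|\hat f(\xi)|^{p'}d\xi$. The expansion bounds $B_E$ pointwise by products of $\ell^s$ norms, one for each vertex, so the shape of the graph plays no role. Halving the mass of $\hat f$ is the device of Christ and Kiselev \cite{CK}, and its combination with Rubio de Francia's inequality comes from \cite{K15,K16}. Freezing one variable of a symbol at the singular point is familiar from \cite{Mu,J}. The new ingredient is Proposition \ref{dec}, which achieves the separation for a generic symbol, in every dimension, while keeping the spatial localization needed for $L^\infty$ inputs.

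\subsection{Organization}
The counterexamples are in \S2, and \S3 contains an interpolation lemma that upgrades $W$-estimates to $\Wt$-estimates. We decompose a generic symbol in \S4. The mixed estimates are proved in \S5 when no input lies in $L^\infty$, and in general in \S6. The maximal operator is treated in \S7 and Theorem \ref{Wthm}(iii) in \S8.

\section{Negative Results for Degenerate Multipliers}

This section proves the necessity in Theorem \ref{main} and the necessary conditions in Theorem \ref{Wthm}(ii). Fix an edge $\{u,v\}$ with symbol $a$ and set all other symbols equal to $1$. Then
\[
B_E[\vec a\,](\vec f\,)=B[a](f_u,f_v)\prod_{w\ne u,v}f_w .
\]
Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-1,1]^d$ and $\hat\Phi$ compactly supported. The function $\Phi_R=\Phi(\cdot/R)$ has norm $\simeq R^{d/q}$ in each of $L^q$, $W_q$, $\Wt_q$. Fix also a real Schwartz function $\phi\ne0$ with $\hat\phi$ supported in $B(0,1/10)$.

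The first example is a variant of \cite[Proposition 1]{K16}. We need a pointwise lower bound in order to handle the remaining inputs.

\begin{prop}
If (A1) fails, then the $W$-estimate fails for some $a\in\MG$.
\end{prop}

\begin{proof}
Take $\chi\in C_c^\infty(B(0,1/4))$ equal to $1$ on $B(0,1/10)$, and $\omega\in C_c^\infty(B(e_1,1/4))$ equal to $1$ on $B(e_1,1/8)$. Let
\[
a(\xi,\eta)=\sum_{z\in\Z^d}\sum_{k\ge3}\chi(\xi-z)\,\omega(2^k(\xi+\eta))\,e^{2\pi i2^{-k}z_1}.
\]
The terms have disjoint supports, on which $|\xi+\eta|\simeq2^{-k}$ and $|\xi+\eta|<1/6$. Hence $a\in\MG$. For large $R=2^K$ let
\[
f_\pm(x)=\sum_{z\in\Z^d}\Phi(z/R)e^{\pm2\pi iz\cdot x}\phi(x-z).
\]
These are Schwartz functions with $|f_\pm(x)|\lesssim(1+|x|/R)^{-d-1}$, so $\|f_\pm\|_q\lesssim R^{d/q}$ for $1\le q\le\infty$. Only terms with the same $z$ interact in $B[a](f_+,f_-)$. By Poisson summation, its Fourier transform is
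\begin{align*}
&\widehat{\phi^2}(\zeta)\sum_{k\ge3}\omega(2^k\zeta)\sum_z\Phi(z/R)^2e^{-2\pi iz\cdot(\zeta-2^{-k}e_1)}\\
&\qquad=\widehat{\phi^2}(\zeta)\sum_{k\ge3}\omega(2^k\zeta)R^d\,\widehat{\Phi^2}\big(R(\zeta-2^{-k}e_1)\big).
\end{align*}
Let $k_0$ be a large constant. If $k\le K-k_0$, then on the support of the last factor $\omega(2^k\zeta)=1$ and $\widehat{\phi^2}(\zeta)=\|\phi\|_2^2+O(2^{-k})$. The terms with $k>K-k_0$ have $L^1$ norms $O(R^d2^{-kd})$. Therefore
\[
B[a](f_+,f_-)(x)=\|\phi\|_2^2\,\Phi_R(x)^2\sum_{k=3}^{K-k_0}e^{2\pi i2^{-k}x_1}+O(1).
\]
The normalized $L^2$ and $L^4$ norms of this lacunary sum on $[0,R]^d$ are both $\simeq\sqrt K$. So its modulus is $\gtrsim\sqrt K$ on a fixed proportion of that cube. Taking $f_w=\Phi_R$ for $w\ne u,v$, the estimate would give $\sqrt KR^{d/p}\lesssim R^{d/p}$.
\end{proof}

In the next two propositions $a(\xi,\eta)=-i(\xi+\eta)_1/|\xi+\eta|$. Thus $B[a](f,g)=\mathcal R_1(fg)$, where $\mathcal R_1$ is the first Riesz transform.

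\begin{prop}\label{negtwo}
If $\frac1{p_u}+\frac1{p_v}\ge1$, then the $\Wt$-estimate fails. The $W$-estimate also fails, except possibly when $\frac1{p_u}+\frac1{p_v}=1$ and the sum $\Sigma$ in Theorem \ref{Wthm}(ii) is at least $1$.
\end{prop}

\begin{proof}
Take $f_u=f_v=\phi$, so that $|\mathcal R_1(\phi^2)(x)|\gtrsim|x|^{-d}$ for large $x$ in a cone around $e_1$. For $w\neq u,v$ put
\begin{equation}\label{multi}
f_w=\sum_{k=0}^K2^{-kd/p_w}\Phi_{2^k}\quad\text{if }p_w<\infty,\qquad f_w=\Phi_{2^K}\quad\text{if }p_w=\infty .
\end{equation}
Then $f_w(x)\gtrsim|x|^{-d/p_w}$ for $1\le|x|\le2^K$, and $\|f_w\|_{p_w}\lesssim K^{1/p_w}$. If $2<p_w<\infty$, then $\hat f_w$ is supported in a fixed ball and $|\hat f_w(\xi)|\lesssim\min(|\xi|^{-1},2^K)^{d/p_w'}$. Hence $\|\hat f_w\|_{L^{p_w',r}}\lesssim K^{1/r}$.

Let $\sigma=\sum_{w\ne u,v}1/p_w$. The product of the input norms is $O(K^\sigma)$ in the $\Wt$-estimate and $O(K^{\sigma+\Sigma})$ in the $W$-estimate. The output is $\gtrsim|x|^{-d(1+\sigma)}$ on the part of the cone where $C\le|x|\le2^K$. If $1/p>1+\sigma$, its $L^p$ norm grows exponentially in $K$. If $1/p=1+\sigma$, that norm is $\gtrsim K^{1+\sigma}$.
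\end{proof}

\begin{prop}
If (A3) fails, then the $W$-estimate fails.
\end{prop}

\begin{proof}
Suppose $p_u=p_v=\infty$ and $u$ is a Lebesgue vertex. Choose $f_u\in C_c^\infty(\{y_1>2\})$ with $0\le f_u\le1$ and $f_u=1$ on $\{y_1\ge3\}\cap B(0,R)$. Let $f_v=\Phi_R$, and let $f_w=\Phi$ otherwise. All input norms are $O(1)$. For $|x|\le1$ the Riesz kernel has constant sign on the support of $f_uf_v$, so $|\mathcal R_1(f_uf_v)(x)|\gtrsim\log R$.
\end{proof}

\emph{Remark:} Two further restrictions are forced even when all symbols equal $1$. First, use \eqref{multi} at every vertex. The product then has $L^p$ norm $\gtrsim K^{1/p}$, so \eqref{mixed} fails if $L^{p_v',p_v}$ is replaced at one Wiener vertex by $L^{p_v',r}$ with $r>p_v$. Second, no input can be measured by $\|\hat f\|_{q'}$ with $q<2$. Indeed $\|\hat f_+\|_{q'}\lesssim R^{d/q'}$, while $\|f_+\|_2^2\simeq R^d$ forces $|f_+|\gtrsim1$ on a fixed proportion of a ball $B(0,CR)$. The case $q=2$ is that of a Lebesgue vertex.

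\section{A Lorentz Interpolation Lemma}

The following is a case of multilinear real interpolation \cite{Ja}; we give the short proof. Write $X_v^q=L^q$ if $v$ is a Lebesgue vertex and $X_v^q=W_q$ if $v$ is a Wiener vertex.

\begin{lemma}\label{interp}
Let $T$ be a multilinear operator on Schwartz functions, with values in the measurable functions from $\R^d$ to a Banach space $Y$. Label its inputs with exponents $1<p_v<\infty$. Suppose that $T$ maps $\prod X_v^{q_v}$ boundedly into $L^q(Y)$, where $1/q=\sum1/q_v$, for all $(q_v)$ near $(p_v)$. If $0<r_v<\infty$ and $1/r=\sum1/r_v$, then
\[
\|T(\vec f\,)\|_{L^{p,r}(Y)}\lesssim\prod_{v\text{ Lebesgue}}\|f_v\|_{L^{p_v,r_v}}\prod_{v\text{ Wiener}}\|\hat f_v\|_{L^{p_v',r_v}} .
\]
The constant depends on $T$ only through finitely many of the assumed bounds.
\end{lemma}

\begin{proof}
Extend $T$ by density. For a function $g$ with decreasing rearrangement $g^*$, the set $D_k(g)=\{g^*(2^{k+1})<|g|\le g^*(2^k)\}$ has measure at most $2^{k+1}$. At a Lebesgue vertex put
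\[
f_{v,k}=f_v1_{D_k(f_v)},\qquad c_{v,k}=2^{k/p_v}f_v^*(2^k).
\]
At a Wiener vertex put
\[
\hat f_{v,k}=\hat f_v1_{D_{-k}(\hat f_v)},\qquad c_{v,k}=2^{-k/p_v'}(\hat f_v)^*(2^{-k}).
\]
In both cases $f_v=\sum_kf_{v,k}$ in $X_v^{p_v}$, the norm $\|c_{v,k}\|_{\ell^{r_v}_k}$ is comparable to the Lorentz norm in the statement, and
\[
\|f_{v,k}\|_{X_v^{q_v}}\lesssim c_{v,k}2^{k(1/q_v-1/p_v)}.
\]

Fix a vertex $v_0$. For $k\in\Z$ and an integer vector $j=(j_v)$ with $j_{v_0}=0$, let $h_{k,j}=\|T((f_{v,k+j_v})_v)\|_Y$. Then $\|T(\vec f\,)\|_Y\le\sum_{j,k}h_{k,j}$ almost everywhere. For a small $\delta>0$ take $1/q_v=1/p_v-\delta\operatorname{sgn}j_v$ when $v\ne v_0$, and choose $q_{v_0}$ so that $\sum 1/q_v=1/q_\pm:=1/p\pm\delta$. This gives
\[
\|h_{k,j}\|_{q_\pm}\lesssim2^{-\delta|j|_1}2^{\pm\delta k}\prod_vc_{v,k+j_v}.
\]
Now use the $J$-method description of $(L^{q_+},L^{q_-})_{1/2,r}=L^{p,r}$ (\cite[\S3.11, \S5.3]{BL}) and H\"older's inequality:
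\[
\Big\|\sum_kh_{k,j}\Big\|_{L^{p,r}}\lesssim2^{-\delta|j|_1}\Big\|\prod_vc_{v,k+j_v}\Big\|_{\ell^r_k}\le2^{-\delta|j|_1}\prod_v\|c_{v,k}\|_{\ell^{r_v}_k}.
\]
The geometric decay allows us to sum over $j$ in the quasi-Banach space $L^{p,r}$.
\end{proof}

In an admissible labeling all exponents exceed $1$, and admissibility is stable under small changes of the finite exponents. Fix the inputs with $p_v=\infty$ and apply Lemma \ref{interp} to the others, if there are any, with $r_v=p_v$. This shows that \emph{the sufficiency in Theorem \ref{main} follows from Theorem \ref{Wthm}(i)}.

\section{Decomposition of a Generic Symbol}

We use two classical facts.

\begin{itemize}
\item[(F1)] (Rubio de Francia \cite{RdF}, Journ\'e \cite{Jo}.) If $\mathcal Q$ is a family of disjoint axis-parallel rectangles and $2\le q<\infty$, then $\|(1_Q(D)g)_{Q\in\mathcal Q}\|_{L^q(\ell^2)}\lesssim\|g\|_q$.
\item[(F2)] Suppose $|\partial^\gamma m_i(\eta)|\le|\eta-c_i|^{-|\gamma|}$ for $|\gamma|\le d+1$, where the $c_i$ are arbitrary points. Then $\|(m_i(D)g_i)\|_{L^q(\ell^s)}\lesssim\|(g_i)\|_{L^q(\ell^s)}$ for $1<q,s<\infty$.
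\end{itemize}
For (F2), note that each $m_i(D)$ is conjugate by a modulation to a Mikhlin multiplier. These operators are uniformly bounded on $L^s(w)$ for $w\in A_s$ \cite{KW}, and extrapolation \cite{GR} applies.

Let $\mu$ be an absolutely continuous probability measure on $\R^d$. All implicit constants in this section depend only on $n,d$ and, where it appears, $q$.

\begin{definition}
A \emph{system of level $M$} is a family of pairs of functions $(\alpha_J,\beta_J)_{J\in\mathcal J}$ on $\R^d$ with $\#\mathcal J\le2^{M+1}$, together with points $c_J$ and radii $t_J>0$, such that:
\begin{itemize}
\item[(S1)] $|\alpha_J|\le1_{A_J}$, where the sets $A_J$ are disjoint, $\mu(A_J)\le2^{-M}$, and $A_J$ lies in a closed ball of radius $t_J$;
\item[(S2)] $\beta_J\in C_c^{d+1}$ and $|\partial^\gamma\beta_J(\eta)|\lesssim(t_J+|\eta-c_J|)^{-|\gamma|}$ for $|\gamma|\le d+1$;
\item[(S3)] $\sum_J|\beta_J|\lesssim1$, and $\|(\beta_J(D)g)_J\|_{L^q(\ell^2)}\lesssim\|g\|_q$ for $2\le q<\infty$.
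\end{itemize}
\end{definition}

\begin{prop}\label{dec}
Let $\|a\|\le1$, and suppose $a$ vanishes unless $R^{-1}\le|\xi+\eta|\le R$. There are countably many systems $\mathcal J_\kappa$, of levels $M_\kappa\geq0$, and numbers $0<\lambda_\kappa\le1$ such that
\begin{equation}\label{expand}
a(\xi,\eta)=\sum_\kappa\lambda_\kappa\sum_{J\in\mathcal J_\kappa}\alpha_J(\xi)\beta_J(\eta)
\end{equation}
for $\mu$-almost every $\xi$ and every $\eta$, and
\begin{equation}\label{lambda}
\sum_{\kappa:\,M_\kappa=M}\lambda_\kappa^{1/n}\lesssim M+1 .
\end{equation}
The sum of the absolute values of the terms in \eqref{expand} is bounded by a constant depending on $R$. No other constant depends on $R$ or $\mu$.
\end{prop}

\begin{proof}
Reflecting $\xi$ and $\mu$, we may assume that $a$ is adapted to the diagonal $\xi=\eta$.

\medskip\noindent\emph{Step 1: Chains of cubes.}
For $\sigma\in\{0,\frac13,\frac23\}^d$ consider the shifted dyadic grid
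\[
\mathcal D^\sigma=\{2^k(z+[0,1)^d+(-1)^k\sigma):k\in\Z,\ z\in\Z^d\}.
\]
Two cubes of the same grid are nested or disjoint. The centers $c_Q$ of the cubes of side $\ell(Q)=2^k$, taken from all $3^d$ grids, form a translate of $\frac{2^k}3\Z^d$. Choose a smooth $\varphi$ supported in $[-\frac14,\frac14]^d$ with $\sum_z\varphi(\cdot-z/3)=1$. Choose a smooth $\psi$ supported in $\{2^{-6}\le|\zeta|_\infty\le2^{-4}\}$ with $\sum_k\psi(2^{-k}\zeta)=1$ for $\zeta\ne0$. Then $a=\sum_\sigma\sum_{Q\in\mathcal D^\sigma}a_Q$, where
\[
a_Q(\xi,\eta)=a(\xi,\eta)\,\varphi\Big(\frac{\xi-c_Q}{\ell(Q)}\Big)\psi\Big(\frac{\xi-\eta}{\ell(Q)}\Big),\qquad|\partial^\gamma a_Q|\lesssim\ell(Q)^{-|\gamma|}.
\]
On the support of $a_Q$,
\begin{equation}\label{supp}
\xi,\eta\in Q,\qquad\dist(\eta,Q^c)\ge\frac{\ell(Q)}8,\qquad\frac{\ell(Q)}{64}\le|\xi-\eta|\le\frac{\sqrt d\,\ell(Q)}{16}.
\end{equation}
Only finitely many side lengths contribute, and we discard cubes of all other side lengths. We also discard cubes with $\mu(Q)=0$, which affects only a $\mu$-null set of $\xi$.

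For $m\ge0$ let $\mathcal T_{\sigma,m}$ consist of the remaining $Q\in\mathcal D^\sigma$ with $2^{-m-1}<\mu(Q)\le2^{-m}$. Its maximal cubes $P$ are disjoint, and there are at most $2^{m+1}$ of them. The members of $\mathcal T_{\sigma,m}$ inside a given $P$ are nested, since two disjoint ones would have total mass greater than $2^{-m}$. Let $c=c(P)$ be the center of the smallest of them, and put
\[
b=b_P=\sum_{Q\in\mathcal T_{\sigma,m},\ Q\subset P}a_Q .
\]
Then $b$ is supported in $P\times P$. By \eqref{supp}, $|\xi-c|+|\eta-c|\simeq\ell(Q)$ on the support of each summand. Hence
\begin{equation}\label{CM}
|\partial^\gamma b(\xi,\eta)|\lesssim(|\xi-c|+|\eta-c|)^{-|\gamma|},\qquad|\gamma|\le L.
\end{equation}
Applying \eqref{supp} with $\eta=c$ also shows that
\begin{equation}\label{inside}
b(\xi,c)\ne0\quad\Longrightarrow\quad|\xi-c|\le T_*:=\sqrt d\,\dist(c,P^c).
\end{equation}

\medskip\noindent\emph{Step 2: Radial profiles.}
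Call $G(t,\eta)$, defined for $0<t\le T$, a \emph{profile} if $G(t,\cdot)$ is supported in $P$ and, for $|\gamma|\le d+1$,
\begin{align}
|\partial_\eta^\gamma G(t,\eta)|&\lesssim(t+|\eta-c|)^{-|\gamma|},\label{G1}\\
|\partial_\eta^\gamma\,t\partial_tG(t,\eta)|&\lesssim|\eta-c|^{-|\gamma|}\min\Big(\frac t{|\eta-c|},\frac{|\eta-c|}t\Big).\label{G2}
\end{align}
Let $\theta$ be smooth, equal to $1$ near $0$, and supported in $B(0,1/(2\sqrt d))$. Then $\theta((\eta-c)/t)$, $0<t\le T_*$, is a profile. For $\xi\neq c$ write
\[
b(\xi,\eta)=b(\xi,c)\,\theta\Big(\frac{\eta-c}{|\xi-c|}\Big)+\tilde b(\xi,\eta).
\]
By \eqref{inside}, $\tilde b$ is supported in $P\times P$. To estimate it, translate so that $c=0$. For $|\nu|\le nd+2$ and $|\gamma|\le d+1$ we claim
\begin{equation}\label{btilde}
|\xi|^{|\nu|}|\partial_\xi^\nu\partial_\eta^\gamma\tilde b|\lesssim
\begin{cases}(|\xi|+|\eta|)^{-|\gamma|}&\text{for all }\nu,\\[1mm]
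|\eta|^{-|\gamma|}\min\big(|\xi|/|\eta|,\ |\eta|/|\xi|\big)&\text{for }\nu\ne0.\end{cases}
\end{equation}
If $|\eta|\ge|\xi|$, then $\tilde b=b$ and both bounds follow from \eqref{CM}. If $|\eta|\le|\xi|$, then \eqref{CM} bounds the left side by $|\xi|^{-|\gamma|}$. This gives both claims, except the second one when $\gamma=0$. That case follows from $\tilde b(\cdot,0)=0$ and the mean value theorem in $\eta$.

Let $\chi\in C_c^\infty(\{\frac12<|\omega|<2\})$ equal $1$ on the unit sphere. For $y\in\Z^d$ put $\lambda_y=(1+|y|)^{-nd-1}$ and
\[
G_y(t,\eta)=\frac1{(2\pi)^d\lambda_y}\int_{[-\pi,\pi]^d}\chi(\omega)\tilde b(c+t\omega,\eta)e^{-iy\cdot\omega}\,d\omega,\qquad0<t\le\operatorname{diam}P .
\]
Integrating by parts $nd+1$ times and using \eqref{btilde} shows that $G_y$ is a profile, uniformly in $y$. For \eqref{G2}, observe that every term produced by $t\partial_t$ contains at least one $\xi$-derivative of $\tilde b$. Summing the Fourier series at $\omega=(\xi-c)/|\xi-c|$ gives
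\begin{equation}\label{radial}
b(\xi,\eta)=\sum_{y\in\Z^d\cup\{*\}}\lambda_y\,\alpha_y(\xi)\,G_y(|\xi-c|,\eta).
\end{equation}
Here $\alpha_y(\xi)=1_P(\xi)e^{iy\cdot(\xi-c)/|\xi-c|}$ for $y\in\Z^d$. The remaining term has $\lambda_*=1$, $\alpha_*=b(\cdot,c)/C$ and $G_*=C\theta((\eta-c)/t)$. In every term, $|\alpha_y|\le1_A$ with $A=P\cap\{0<|\xi-c|\le T\}$, where $(0,T]$ is the domain of the profile. Moreover $\sum_y\lambda_y^{1/n}\lesssim1$.

\medskip\noindent\emph{Step 3: Halving the mass.}
Fix a term $\alpha(\xi)G(|\xi-c|,\eta)$ of \eqref{radial}. We may assume $\mu(A)>0$. For $j\ge0$ and $0\le i\le2^j$, let $t_{j,i}$ be the least $t\ge0$ with
\[
\mu(A\cap\{|\xi-c|\le t\})=i2^{-j}\mu(A).
\]
It exists because spheres are $\mu$-null. The shells $A_{j,i}=A\cap\{t_{j,i-1}<|\xi-c|\le t_{j,i}\}$, $1\le i\le2^j$, have mass $2^{-j}\mu(A)$. Set $t_j(\xi)=t_{j,i}$ on $A_{j,i}$. This sequence is nonincreasing in $j$, it is at least $|\xi-c|$, and
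\[
\int_A\big(t_j(\xi)-|\xi-c|\big)\,d\mu\le2^{-j}T .
\]
So $t_j(\xi)\to|\xi-c|$ for $\mu$-almost every $\xi\in A$. For such $\xi$, telescoping gives
\begin{equation}\label{tele}
G(|\xi-c|,\eta)=1_{A_{0,1}}(\xi)G(t_{0,1},\eta)+\sum_{j\ge1}\sum_{i\text{ odd}}1_{A_{j,i}}(\xi)\big[G(t_{j,i},\eta)-G(t_{j,i+1},\eta)\big].
\end{equation}
By \eqref{G2},
\begin{equation}\label{var}
\int_0^T|\partial_tG(t,\eta)|\,dt\lesssim1,
\end{equation}
so the absolute values of the terms in \eqref{tele} have bounded sum. Each $\xi$ lies in $O_R(1)$ of the retained cubes, which gives the asserted absolute convergence.

We now group the terms. For $\kappa=(\sigma,m,y,j)$ put $M_\kappa=m+j$ and $\lambda_\kappa=\lambda_y$. Let $\mathcal J_\kappa$ consist of the pairs $J=(P,i)$, where $P$ is maximal in $\mathcal T_{\sigma,m}$ and $i\le2^j$ is odd. Put
\[
A_J=A_{j,i},\qquad\alpha_J=\alpha1_{A_J},\qquad c_J=c(P),\qquad t_J=t_{j,i},
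\]
and let $\beta_J$ be the corresponding function of $\eta$ in \eqref{tele}. Then \eqref{expand}, \eqref{lambda}, (S1) and the bound on $\#\mathcal J_\kappa$ hold by construction. Property (S2) follows from \eqref{G1}. The bound $\sum_J|\beta_J|\lesssim1$ follows from \eqref{G1}, \eqref{var} and the disjointness of the cubes $P$.

\medskip\noindent\emph{Step 4: The square function estimate.}
If $j=0$, the $\beta_J$ are supported in the disjoint cubes $P$, and (F2) followed by (F1) proves the estimate in (S3).

Let $j\ge1$ and $H=-t\partial_tG$. For $1\le\tau<8$ put $K_{J,\tau}=\{k\in\Z:t_{j,i}\le8^k\tau<t_{j,i+1}\}$. For $\eta\ne c$,
\[
\beta_J(\eta)=\int_{t_{j,i}}^{t_{j,i+1}}H(t,\eta)\frac{dt}t=\sum_{l\in\Z}\int_1^8\beta_{J,\tau,l}(\eta)\frac{d\tau}\tau,
\]
where
\[
\beta_{J,\tau,l}(\eta)=\sum_{k\in K_{J,\tau}}H(8^k\tau,\eta)\,\psi\Big(\frac{\eta-c}{2^l8^k\tau}\Big).
\]
The terms of the last sum have disjoint supports. So \eqref{G2} gives $|\partial^\gamma\beta_{J,\tau,l}|\lesssim2^{-|l|}|\eta-c|^{-|\gamma|}$. If $k_1$ and $k_2$ are the least and greatest elements of $K_{J,\tau}$, then $\beta_{J,\tau,l}$ is supported in
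\[
P\cap\{2^{l-6}8^{k_1}\tau\le|\eta-c|_\infty\le2^{l-4}8^{k_2}\tau\}.
\]
For a fixed $P$, the sets $K_{J,\tau}$ are disjoint intervals of integers. Hence, for fixed $\tau$ and $l$, the displayed sets are pairwise disjoint as $J$ ranges over $\mathcal J_\kappa$. Each is a union of at most $2d$ disjoint rectangles. By (F2) and (F1),
\[
\|(\beta_{J,\tau,l}(D)g)_J\|_{L^q(\ell^2)}\lesssim2^{-|l|}\|g\|_q .
\]
Minkowski's inequality in $\tau$ and $l$ completes the proof.
\end{proof}

\section{Mixed Estimates without $L^\infty$ Inputs}

We begin the proof of Theorem \ref{Wthm}(i). Fix an admissible labeling. The reduction and the lemmas below hold in general; $L^\infty$ inputs are excluded only in the last step.

\subsection{Reduction to One System per Edge}
Normalize $\|a_e\|=1$ and $\|f_v\|_{X_v^{p_v}}=1$. Multiply each $a_e$ by $\theta((\xi+\eta)/R)-\theta(R(\xi+\eta))$. The new symbols are bounded in $\MG$ uniformly in $R$, and they converge to $a_e$ off $\Gamma$ as $R\to\infty$. By dominated convergence and Fatou's lemma, we may therefore assume that the symbols satisfy the support condition of Proposition \ref{dec}.

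By (A1), we can choose for each edge a Wiener endpoint $u$, which we call its \emph{owner}. Expand $a_e$ by Proposition \ref{dec}, with $\xi=\xi_u$ and $d\mu=|\hat f_u|^{p_u'}d\xi$. This is possible because $\MG$ is symmetric in its two variables.

Fix one system $\mathcal J_{\kappa_e}$, of level $M_e$, for each edge. For $\vec J=(J_e)_{e\in E}$ define
\[
\hat f_{v,\vec J}=\hat f_v\prod_{e\ni v\text{ owned by }v}\alpha_{J_e}\prod_{e\ni v\text{ not owned by }v}\beta_{J_e}.
\]
This function depends only on $(J_e)_{e\ni v}$. Sums and $\ell^s$ norms involving the single vertex $v$ are always taken over these indices only. By Fubini's theorem,
\begin{equation}\label{pointwise}
|B_E[\vec a\,](\vec f\,)|\le\sum_{\vec\kappa}\Big(\prod_e\lambda_{\kappa_e}\Big)\Lambda_{\vec\kappa},\qquad\Lambda_{\vec\kappa}=\sum_{\vec J}\prod_v|f_{v,\vec J}|.
\end{equation}
Put $N=\prod_e2^{M_e+1}$, which bounds the number of indices $\vec J$. It suffices to prove
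\begin{equation}\label{goal}
\|\Lambda_{\vec\kappa}\|_p\lesssim N^{-\delta}\qquad\text{for some }\delta>0 .
\end{equation}
Indeed, $\|\cdot\|_p^{\min(1,p)}$ is subadditive and $\min(1,p)\ge1/n$. So \eqref{lambda} and \eqref{goal} allow us to sum \eqref{pointwise}.

\subsection{Estimates at a Single Vertex}
For a Lebesgue vertex $v$ let $s_v=\max(2,p_v')$. For a Wiener vertex $u$ let $s_u$ be the minimum of $2$ and the exponents $p_v$ of its Lebesgue neighbors. By (A2) and $p_u>2$,
\begin{equation}\label{svals}
p_u'<s_u\le2<p_u\quad\text{for Wiener }u,\qquad\frac1{s_u}+\frac1{s_v}\ge1\quad\text{for every }\{u,v\}\in E .
\end{equation}
The second property gives a case of Finner's inequality \cite{F}: if $F_v\ge0$ depends only on $(J_e)_{e\ni v}$, then
\begin{equation}\label{finner}
\sum_{\vec J}\prod_vF_v\le\prod_v\|F_v\|_{\ell^{s_v}} .
\end{equation}
To see this, sum over one index $J_e$, $e=\{u,v\}$. H\"older's inequality replaces $F_u$ and $F_v$ by their $\ell^{s_u}$ and $\ell^{s_v}$ norms in $J_e$. Then delete $e$ and repeat.

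\begin{lemma}\label{Wlem}
Let $u$ be a Wiener vertex, and let $M_u$ be the largest level of an edge that it owns, or $0$ if it owns none. Put $\delta_u=1/p_u'-1/s_u>0$. Then
\[
\|(f_{u,\vec J})\|_{L^{p_u}(\ell^{s_u})}\le\Big(\sum\|\hat f_{u,\vec J}\|_{p_u'}^{s_u}\Big)^{1/s_u}\lesssim2^{-\delta_uM_u}.
\]
\end{lemma}

\begin{proof}
The first inequality is Minkowski's followed by Hausdorff--Young. By (S1) and (S3), $\sum|\hat f_{u,\vec J}|\lesssim|\hat f_u|$, and so $\sum\|\hat f_{u,\vec J}\|_{p_u'}^{p_u'}\lesssim1$. By (S1), each term of this sum is $O(2^{-M_u})$. Hence $\sum\|\hat f_{u,\vec J}\|_{p_u'}^{s_u}\lesssim2^{-M_u(s_u/p_u'-1)}$.
\end{proof}

Every edge has an owner, and no vertex owns more than $n$ edges. Consequently
\begin{equation}\label{gain}
\prod_{u\text{ Wiener}}2^{-\delta_uM_u}\lesssim N^{-2\delta}
\end{equation}
for some $\delta>0$ depending only on the graph and the labeling.

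\begin{lemma}\label{Llem}
Let $v$ be a Lebesgue vertex and $\beta_{\vec J}=\prod_{e\ni v}\beta_{J_e}$. Then
\begin{align*}
\|(\beta_{\vec J}(D)g)\|_{L^q(\ell^2)}&\lesssim\|g\|_q&&\text{for }2\le q<\infty,\\
\|(\beta_{\vec J}(D)g)\|_{L^q(\ell^{q'})}&\lesssim_\epsilon N^\epsilon\|g\|_q&&\text{for }1<q<2,\ \epsilon>0 .
\end{align*}
\end{lemma}

\begin{proof}
By Khintchine's inequality, a bounded linear map $L^q\to L^q(\ell^2)$ extends boundedly to $\ell^2$-valued inputs. Applying (S3) one edge at a time gives the first bound. For the second, choose $1<q_0<q$ with $1/q_0'<\epsilon$. By (S2) and repeated use of (F2),
\[
\|(\beta_{\vec J}(D)g)\|_{L^{q_0}(\ell^{q_0'})}\lesssim N^{1/q_0'}\|g\|_{q_0}.
\]
Complex interpolation with the bound $L^2\to L^2(\ell^2)$ finishes the proof.
\end{proof}

Suppose now that every Lebesgue vertex has a finite exponent. By \eqref{finner}, H\"older's inequality, the two lemmas and \eqref{gain},
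\[
\|\Lambda_{\vec\kappa}\|_p\le\prod_v\|(f_{v,\vec J})\|_{L^{p_v}(\ell^{s_v})}\lesssim_\epsilon N^{n\epsilon-2\delta}.
\]
Taking $\epsilon$ small proves \eqref{goal} in this case.

\section{Mixed Estimates with $L^\infty$ Inputs}

Let $V_\infty$ be the set of Lebesgue vertices with exponent $\infty$, and let $U$ be the set of their neighbors. By (A1) and (A3), each $u\in U$ is a Wiener vertex with $2<p_u<\infty$. It owns every edge that joins it to $V_\infty$.

Lemma \ref{Llem} fails for $q=\infty$, but it holds locally, on cubes on which a neighboring Wiener piece is essentially constant. We exploit this by a stopping time argument of the kind used for tent spaces \cite{CMS}. In this section, dyadic cubes belong to the standard grid in the variable $x$. Let $\rho_J$ be the power of $2$ in $[1/t_J,2/t_J)$.

\subsection{A Local Estimate}
For $v\in V_\infty$ and $\rho\in2^\Z$ put
\[
S_v(x,\rho)=\Big(\sum_{\vec J:\ \rho_{J_e}\le\rho\text{ for all }e\ni v}|f_{v,\vec J}(x)|^2\Big)^{1/2}.
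\]

\begin{lemma}\label{local}
If $I$ is a dyadic cube of side $\rho$, $1\le q<\infty$ and $\epsilon>0$, then
\[
\Big(\frac1{|I|}\int_IS_v(x,\rho)^q\,dx\Big)^{1/q}\lesssim_{q,\epsilon}N^\epsilon .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume $q\ge\max(2,d/\epsilon)$. Let $I^*$ be the cube concentric with $I$ of side $(2N+1)\rho$. By Lemma \ref{Llem}, the contribution of $f_v1_{I^*}$ is $O((|I^*|/|I|)^{1/q})=O(N^\epsilon)$.

For the indices that occur in $S_v(\cdot,\rho)$ we have $t_{J_e}\ge1/\rho$. So (S2) and the Leibniz rule give
\[
|\partial^\gamma\beta_{\vec J}(\eta)|\lesssim\sum_{e\ni v}(\rho^{-1}+|\eta-c_{J_e}|)^{-d-1}\qquad\text{for }|\gamma|=d+1 .
\]
The right side has integral $O(\rho)$. Hence the kernel of $\beta_{\vec J}(D)$ is $O(\rho|y|^{-d-1})$, and $|\beta_{\vec J}(D)(f_v1_{(I^*)^c})|\lesssim1/N$ on $I$. There are at most $N$ such terms, so their contribution is $O(1)$.
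\end{proof}

\subsection{The Stopping Time}
Fix $u\in U$, and let $\rho_u(\vec J)$ be the largest $\rho_{J_e}$ over the edges owned by $u$. By (S1), $\hat f_{u,\vec J}$ is supported in a ball of radius $2/\rho_u(\vec J)$. Let $f^\sharp_{u,\vec J}(x)$ be the supremum of $|f_{u,\vec J}|$ over the dyadic cube of side $\rho_u(\vec J)$ containing $x$. Reproducing $f_{u,\vec J}$ by convolution with a modulated bump at that scale shows that
\[
f^\sharp_{u,\vec J}\lesssim M_{HL}f_{u,\vec J},
\]
where $M_{HL}$ is the Hardy--Littlewood maximal operator. Define
\[
F_u(x,\rho)=\Big(\sum_{\vec J:\ \rho_u(\vec J)\ge\rho}f^\sharp_{u,\vec J}(x)^{s_u}\Big)^{1/s_u},\qquad F_u(x)=\sup_\rho F_u(x,\rho).
\]
Minkowski's inequality, the maximal theorem and Lemma \ref{Wlem} give
\begin{equation}\label{Fu}
\|F_u\|_{p_u}\lesssim2^{-\delta_uM_u}.
\end{equation}

The function $F_u(\cdot,\rho)$ is constant on dyadic cubes of side $\rho$. It is nonincreasing in $\rho$ and vanishes for large $\rho$. For $k\in\Z$ and $x\in\Omega_{u,k}=\{F_u>2^k\}$, let $\tau_{u,k}(x)$ be the largest $\rho\in2^\Z$ with $F_u(x,\rho)>2^k$. Then $\Omega_{u,k}$ is a disjoint union of dyadic cubes $I$ on each of which $\tau_{u,k}=\ell(I)$. Put
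\[
h_{u,k}(x)=1_{\Omega_{u,k}}(x)\prod_{v\in V_\infty:\ \{u,v\}\in E}\big(1+S_v(x,\tau_{u,k}(x))\big),\qquad H_u=\sum_k2^{k+1}h_{u,k}.
\]

\begin{lemma}\label{dom}
For every $x$,
\[
\Lambda_{\vec\kappa}(x)\le\prod_{u\in U}H_u(x)\prod_{w\notin U\cup V_\infty}\|(f_{w,\vec J}(x))\|_{\ell^{s_w}} .
\]
\end{lemma}

\begin{proof}
Consider an index $\vec J$ that contributes to $\Lambda_{\vec\kappa}(x)$. For each $u\in U$ there is a unique integer $k_u$, depending only on $(J_e)_{e\ni u}$, such that
\[
2^{k_u}<F_u(x,\rho_u(\vec J))\le2^{k_u+1}.
\]
Then $x\in\Omega_{u,k_u}$ and $\rho_u(\vec J)\le\tau_{u,k_u}(x)$. Group the indices $\vec J$ according to $(k_u)_{u\in U}$, and fix one group.

At $u\in U$, the $\ell^{s_u}$ norm of $f_{u,\vec J}(x)$ over the indices with the given $k_u$ is at most $2^{k_u+1}$. To see this, use the displayed inequality for the index with the smallest $\rho_u(\vec J)$.

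At $v\in V_\infty$, every edge $e=\{u,v\}$ satisfies $\rho_{J_e}\le\rho_u(\vec J)\le\tau_{u,k_u}(x)$. So the $\ell^2$ norm of $f_{v,\vec J}(x)$ over the indices that occur is at most
\[
S_v\Big(x,\max_{u:\{u,v\}\in E}\tau_{u,k_u}(x)\Big)\le\prod_{u:\{u,v\}\in E}\big(1+S_v(x,\tau_{u,k_u}(x))\big).
\]
Since $s_v=2$, inequality \eqref{finner} bounds the contribution of the group by
\[
\prod_{u\in U}2^{k_u+1}h_{u,k_u}(x)\prod_{w\notin U\cup V_\infty}\|(f_{w,\vec J}(x))\|_{\ell^{s_w}}.
\]
Summing over $(k_u)_{u\in U}$ proves the lemma.
\end{proof}

\begin{lemma}\label{Hlem}
For $u\in U$ and $\epsilon>0$, $\|H_u\|_{p_u}\lesssim_\epsilon N^\epsilon\|F_u\|_{p_u}$.
\end{lemma}

\begin{proof}
Write $q=p_u>2$ and drop the subscript $u$. Applying H\"older's inequality and Lemma \ref{local} on each cube of $\Omega_k$ gives
\[
\int h_k^{2q}\lesssim N^{2q\epsilon}|\Omega_k|\le N^{2q\epsilon}\int_{\Omega_k}(F/2^k)^2 .
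\]
At a point $x$, only the $k$ with $2^k<F(x)$ contribute to $H(x)$. H\"older's inequality with the geometric weights $2^k/F(x)$ therefore gives
\[
H^q\lesssim\sum_k2^{kq}h_k^q\,F/2^k .
\]
By Cauchy--Schwarz, and since $q>2$,
\[
\int H^q\lesssim N^{q\epsilon}\sum_k2^{kq}\int_{\Omega_k}(F/2^k)^2=N^{q\epsilon}\int F^2\sum_{2^k<F}2^{k(q-2)}\lesssim N^{q\epsilon}\int F^q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply H\"older's inequality to the bound of Lemma \ref{dom}; the vertices of $V_\infty$ contribute nothing to $1/p$. Use Lemma \ref{Hlem} and \eqref{Fu} at the vertices of $U$, and Lemmas \ref{Wlem} and \ref{Llem} at the remaining vertices. With \eqref{gain}, this yields $\|\Lambda_{\vec\kappa}\|_p\lesssim_\epsilon N^{n\epsilon-2\delta}$, which proves \eqref{goal} in general.

Theorem \ref{Wthm}(i) follows, and by \S3 so does the sufficiency in Theorem \ref{main}. Together with \S2, this proves Theorem \ref{main} and Theorem \ref{Wthm}(ii). \qed

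\section{Mixed Estimates for the Maximal Operator}

\begin{proof}[Proof of Theorem \ref{maxthm}]
Let $\mathcal Cg=\sup_I|1_I(D)g|$ be the Carleson operator. It is bounded on $L^s(w)$ for $w\in A_s$ \cite{HY}, and hence on $L^q(\ell^s)$ for $1<q,s<\infty$. Also $\|\mathcal Cg\|_q\lesssim\|\hat g\|_{q'}$ for $2<q\le\infty$.

Expand the symbols as in \S5.1, using the measures of the untruncated inputs. The expansion remains valid after truncation, and it does not depend on the intervals $I_v$. So \eqref{pointwise} holds for $B_E^*$, with $|f_{v,\vec J}|$ replaced by $\mathcal Cf_{v,\vec J}$ for $v\notin V_\infty$. By the bounds just quoted, the conclusions of Lemmas \ref{Wlem} and \ref{Llem} hold for these functions.

In \S6.2, define $f^\sharp_{u,\vec J}$ using $\mathcal Cf_{u,\vec J}$ in place of $|f_{u,\vec J}|$. Each $1_I(D)f_{u,\vec J}$ has its spectrum in the same ball as $f_{u,\vec J}$. Hence $f^\sharp_{u,\vec J}\lesssim M_{HL}\mathcal Cf_{u,\vec J}$, and \eqref{Fu} still holds. The rest of \S6 is unchanged, which proves the $W$-estimate for $B_E^*$.

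Finally, restrict the supremum to finitely many tuples of intervals and apply Lemma \ref{interp} with $Y=\ell^\infty$. The resulting constant does not depend on the tuples, so monotone convergence gives the $\Wt$-estimate.
\end{proof}

\section{A $W$-Estimate on the Boundary}

\begin{proof}[Proof of Theorem \ref{Wthm}(iii)]
Normalize $\|\hat f_2\|_1=1$, and put $d\mu=|\hat f_2|\,d\xi$ and $Y=L^2(\mu)$. Let $T_\xi$ be the multiplier with symbol $a_1(\cdot,\xi)$, and define $f_3^\xi$ by $\hat f_3^\xi=a_2(\xi,\cdot)\hat f_3$. Integrating in the second frequency variable last and using Cauchy--Schwarz,
\begin{equation}\label{last}
|B[a_1,a_2,a_3](\vec f\,)(x)|\le\|T_\xi f_1(x)\|_Y\,\|B[a_3](f_3^\xi,f_4)(x)\|_Y .
\end{equation}

For the first factor, write $e^{2\pi ix\cdot\xi}T_\xi f_1=K_\xi*(e^{2\pi i\xi\cdot(\cdot)}f_1)$, where $\hat K_\xi(\zeta)=a_1(\zeta-\xi,\xi)$. These symbols satisfy the Mikhlin condition at the origin uniformly in $\xi$. Hence $(g_\xi)\mapsto(K_\xi*g_\xi)$ is a $Y$-valued Calder\'on--Zygmund operator, and it is of weak type $(1,1)$ \cite{GR}. The input here has $Y$-norm $|f_1(x)|$. So the first factor in \eqref{last} has $L^{1,\infty}$ norm $O(\|f_1\|_1)$.

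For the second factor, note that $\|f_3^\xi\|_{W_q}\lesssim\|f_3\|_{W_q}$ uniformly in $\xi$. For $(q_3,q_4)$ near $(6,6)$ the target exponent $q$ exceeds $2$. So Theorem \ref{Wthm}(i), extended by density, and Minkowski's inequality show that
\[
(f_3,f_4)\mapsto\big(B[a_3](f_3^\xi,f_4)\big)_\xi
\]
maps $W_{q_3}\times W_{q_4}$ into $L^q(Y)$. By Lemma \ref{interp} with $r_3=r_4=6/5$, the second factor has norm $O(\|f_3\|_{W_6}\|f_4\|_{W_6})$ in $L^{3,3/5}\subset L^{3,3/4}$.

H\"older's inequality for Lorentz spaces, $L^{1,\infty}\cdot L^{3,3/4}\subset L^{3/4}$, completes the proof.
\end{proof}

\end{document}
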